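\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\pf}{^{\mathrm{pf}}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Deformations of the Frobenius map]
{Deformations of the Frobenius map \\ of a supersingular $K3$ surface}
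\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a supersingular $K3$ surface of Artin invariant at most $9$
in odd characteristic.
We show that, locally outside a finite set,
the Frobenius map of $X$ has a power that deforms
in a family in which the image of each point sweeps out a dense subset of $X$.
It follows that every point of $X$ with values in a perfect field
is the image of the origin under a dominant morphism
from the affine plane over the same field.
This strengthens the recent unirationality theorem of Zou,
and it is false for imperfect fields.
\par
We also show that the birational transformations of $X\times\P^1$,
taken up to purely inseparable maps,
act generically $m$-transitively for every $m$.
The proofs use the automorphisms of the generic Artin--Tate twist of $X$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
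Let $k$ be a perfect field of odd characteristic $p$,
and let $X$ be a $K3$ surface over $k$.
For a power $q$ of $p$,
we denote by $X^{1/q}$ the $k$-scheme with the same underlying space as $X$
and with structure sheaf $\OOO_X^{1/q}$.
The inclusion $\OOO_X\subset\OOO_X^{1/q}$ gives the Frobenius map
$$
\Fr\colon X^{1/q}\to X.
$$
The identity of $X$ is rigid, even as a rational map.
In this paper, we show that the Frobenius map is very far from rigid
when $X$ is supersingular with Artin invariant at most $9$.
The deformations are obtained by specializing automorphisms
in a one-parameter family of $K3$ surfaces.

\subsection{Supersingular $K3$ surfaces}\label{subsec:known}
We first fix notation.
For a field $F$, we denote by $\bar F$ an algebraic closure
and by $F\pf$ the perfect closure.
For a $K3$ surface $Z$ over $F$,
let $S_Z$ be the N\'eron-Severi lattice of $Z\otimes\bar F$.
We say that $Z$ is \emph{split} if $\Pic Z\to S_Z$ is bijective.
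This always holds after a finite extension of $F$.
We say that $Z$ is \emph{supersingular} if $S_Z$ has rank $22$.
Then $S_Z$ has discriminant $-p^{2\sigma}$,
where the \emph{Artin invariant} $\sigma$ satisfies $1\le\sigma\le 10$
(see~\cite{Artin}).
Among the earliest examples are the reductions of
the elliptic modular surface of level $4$
modulo primes $p\equiv 3\bmod 4$, due to Shioda~\cite{ShiodaEllMod}.
For $p=3$, the specialization of automorphisms to this surface
was determined by Shimada~\cite{ShimadaLevel4}.
\par
Shioda~\cite{ShiodaUnirat} showed that a unirational $K3$ surface is supersingular.
The converse is a conjecture of Artin, Rudakov, Shafarevich and Shioda.
The best result on this conjecture is the following:
\begin{theorem}[Zou~\cite{Zou}]\label{thm:Zou}
Over an algebraically closed field,
every supersingular $K3$ surface with $\sigma\le 9$ is unirational.
\qed
\end{theorem}
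In several classical cases,
one knows that there exists a \emph{purely inseparable} dominant map $\P^2\dashrightarrow X$.
See Rudakov--Shafarevich~\cite{RS78} for $p=3$ and $\sigma\le 6$,
Pho--Shimada~\cite{PhoShimada} for $p=5$ and $\sigma\le 3$,
and Katsura--Sch\"utt~\cite{KS} for further examples.
Such a surface behaves like a rational surface over every perfect field.
For instance, through its generic point there pass rational curves defined over $k(X)\pf$.
Unirationality alone gives curves through this point
only after an algebraic extension of $k(X)$ that need not be purely inseparable.
Lieblich~\cite{Lieblich} and Liedtke~\cite{Liedtke} proposed
to obtain purely inseparable parametrizations in general
from purely inseparable multisections of elliptic fibrations,
but Bragg and Lieblich~\cite{BLpoints} showed that these multisections need not exist.

\subsection{Main results}
Our main results require no purely inseparable parametrization.
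\begin{theorem}\label{thm:main}
Let $X$ be a split supersingular $K3$ surface over $k$ with $\sigma\le 9$.
Then there exist a power $q$ of $p$ and a finite set $\Sigma$ of closed points of $X$
such that $X\setminus\Sigma$ is covered by open subsets $V$ admitting a morphism
$$
\Phi\colon V^{1/q}\times\A^2\to X
$$
over $k$ with the following properties.
\begin{enumerate}[{\rm (i)}]
\item The restriction of $\Phi$ to $V^{1/q}\times\{0\}$ is the Frobenius map.
\item For every geometric point $x$ of $V^{1/q}$,
the morphism $\Phi(x,\,\cdot\,)$ is dominant.
\end{enumerate}
\end{theorem}
The morphism $\Phi$ is an analogue, up to Frobenius,
of a dominating spray in the sense of Gromov~\cite{Gromov}.
Over the complex numbers, sprays are the usual source of the Oka property,
which has been announced for all complex $K3$ surfaces in~\cite{Oka}.
\begin{theorem}\label{thm:points}
Let $X$ and $\Sigma$ be as in Theorem~\ref{thm:main}.
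\par
{\rm (1)} Let $k'$ be a perfect field containing $k$,
and let $P\in X(k')$ be a point that does not lie over $\Sigma$.
Then there exists a dominant morphism $\A^2_{k'}\to X\otimes k'$ over $k'$
that maps the origin to $P$.
\par
{\rm (2)} If $k$ is algebraically closed,
the conclusion of {\rm (1)} holds for every $P\in X(k')$.
\par
{\rm (3)} The surface $X$ is unirational over $k$.
\end{theorem}
The next proposition shows that we cannot take $q=1$ in Theorem~\ref{thm:main},
and that perfectness cannot be dropped in Theorem~\ref{thm:points}.
For a field $k'\supset k(X)$, we denote by $\eta\in X(k')$ the generic point.
\begin{proposition}\label{prop:sharp}
Let $X$ be a $K3$ surface over $k$, and let $k'$ be a separable extension of $k(X)$.
Then every morphism $c\colon\P^1_{k'}\to X\otimes k'$ over $k'$ with $c(0)=\eta$ is constant.
\end{proposition}
We do not settle the case $\sigma=10$,
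in which unirationality remains open in general.
See Remark~\ref{rem:ten} for the surfaces with $\sigma=10$ to which our proof applies.

\subsection{Birational transformations}
We put
$$
W:=X\times\P^1,\quad L:=k(X)\pf,\quad N:=k(W)\pf=L(z)\pf,\quad \BBB:=\Aut(N/k).
$$
An element of $\BBB$ is a birational transformation of the perfection of $W$.
It restricts to an isomorphism between two dense open subsets,
and hence to a bijection between their sets of $k$-points.
By Proposition~\ref{prop:sharp},
the ordinary birational transformations of $W$ permute the fibers of $W\to X$.
The group $\BBB$ is quite different.
\begin{theorem}\label{thm:transitive}
Suppose that $k$ is algebraically closed, and that $X$ is supersingular with $\sigma\le 9$.
For each $m\ge 1$, there exists a dense open subset $O\subset W^m$ such that,
for any $(x_i)$ and $(y_i)$ in $O(k)$,
some element of $\BBB$ is a local isomorphism at every $x_i$ and maps $x_i$ to $y_i$.
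\end{theorem}
Bogomolov, Karzhemanov and Kuyumzhiyan~\cite{BKK} conjectured that
a unirational variety is stably birational to
a variety with an infinitely transitive automorphism group.
Theorem~\ref{thm:transitive} is a birational and purely inseparable version
of this statement for $X$, with a single additional variable.

\subsection{Plan of the paper}
In Section~\ref{sec:generic}, we reduce Theorem~\ref{thm:main}
to the construction of one element of $\BBB$.
In Section~\ref{sec:group}, we study the Artin--Tate twists of an elliptic fibration on $X$.
This family goes back to Artin~\cite{Artin},
and its foundations are due to Bragg--Lieblich~\cite{BLtw}.
Zou~\cite{Zou} proved Theorem~\ref{thm:Zou}
by mapping a rational curve on the generic twist to $X$.
We use no rational curve on the twists.
Instead, we regard the whole family as an algebraic group
of the kind studied by Totaro~\cite{Totaro},
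and find that its total space is birational to $W$ up to purely inseparable maps.
Hence the automorphisms of the generic twist give elements of $\BBB$.
In Section~\ref{sec:proof}, we specialize these automorphisms at infinity
by the argument of Matsusaka--Mumford~\cite{MM},
and prove Theorems~\ref{thm:main} and~\ref{thm:points}.
In Section~\ref{sec:transitive}, we prove Theorem~\ref{thm:transitive}.

\section{Rational curves through the generic point}\label{sec:generic}
\subsection{Aperiodic automorphisms}
\begin{definition}
An automorphism $g$ of a $K3$ surface $Z$ is \emph{aperiodic}
if no positive power of $g$ fixes a non-zero vector of $S_Z$.
\end{definition}
The following theorem builds on work of several authors,
including the computations of Shimada~\cite{ShimadaSalem} in small characteristics.
\begin{theorem}[Yu~{\cite[Theorem 1.3]{Yu}}]\label{thm:Yu}
A supersingular $K3$ surface $Z$ over an algebraically closed field of odd characteristic
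has an automorphism whose characteristic polynomial on $S_Z$
is the minimal polynomial of a Salem number of degree $22$.
In particular, this automorphism is aperiodic.
\qed
\end{theorem}
\begin{lemma}\label{lem:aperiodic}
Let $Z$ be a supersingular $K3$ surface over a perfect field $F$ of odd characteristic.
If $\Gal(\bar F/F)$ acts trivially on $S_Z$,
then $Z$ has an aperiodic automorphism defined over $F$.
\end{lemma}
\begin{proof}
The group $\Aut(Z\otimes\bar F)$ acts faithfully on the second crystalline cohomology
(Corollary~2.5 of~\cite{Ogus}),
and hence on $S_Z$, which spans this cohomology rationally.
The Galois conjugates of an automorphism all have the same action on $S_Z$.
Therefore every automorphism of $Z\otimes \bar F$ is defined over $F$.
\end{proof}

\subsection{From one automorphism to a dominant family}
\begin{lemma}\label{lem:morphism}
Let $Z$ be a projective surface over an infinite field,
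and let $\varphi\colon\A^2\dashrightarrow Z$ be a dominant rational map defined at the origin.
Then there exists a dominant morphism $\A^2\to Z$ that maps the origin to $\varphi(0)$.
\end{lemma}
\begin{proof}
The indeterminacy locus $D$ of $\varphi$ is finite.
We choose linear coordinates $(w_1,w_2)$ such that the line $w_2=0$ is disjoint from $D$,
and a non-zero polynomial $e(w_1)$ that vanishes on $D$.
The birational morphism $(w_1,w_2)\mapsto(w_1,e(w_1)w_2)$ fixes the origin,
and its image is disjoint from $D$.
We compose it with $\varphi$.
\end{proof}
Let $R\subset N=L(z)\pf$ denote the valuation ring of the place $z=\infty$.
It contains $L$, and $L$ maps isomorphically onto its residue field.
\begin{proposition}\label{prop:reduction}
Let $X$ be a split supersingular $K3$ surface over $k$ of any Artin invariant.
Suppose that there exists an element $g\in\BBB$ with $g(R)=R$ and $g(L)\ne L$.
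Then the conclusion of Theorem~\ref{thm:main} holds for $X$.
\end{proposition}
\begin{proof}
First we construct a rational curve through $\eta\in X(L)$.
Let $\bar g$ be the automorphism of the residue field $L$ of $R$ induced by $g$.
We put
$$
\iota:=g\circ\bar g^{-1}\colon L\to R.
$$
Then $\iota(a)$ has residue $a$ for every $a\in L$.
The field $\iota(k(X))$ is contained in $L(w)$,
where $w=z^{-1/p^n}$ for some $n$.
Hence $\iota$ defines a morphism
$$
c\colon\P^1_L\to X\otimes L
$$
from the $w$-line, with $c(0)=\eta$.
If $c$ were constant, then $\iota$ would be the inclusion, and we would have $g(L)=L$.
Therefore the image of $c$ is a curve $C$.
\par
Next we construct a second curve.
By Lemma~\ref{lem:aperiodic}, we have an aperiodic automorphism $h$ of $X$.
Let $\tau$ be the automorphism of $L$ over $k$ that transforms $\eta$ into $h^{-1}(\eta)$,
and let $c^\tau$ be the base change of $c$ by $\tau$.
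Then $c':=h\circ c^\tau$ satisfies $c'(0)=\eta$.
Let $C'$ be its image.
Since $X$ is split, we have $\Pic(X\otimes L)=\Pic X$, on which $\tau$ acts trivially.
Hence $[C']=h_*[C]\ne[C]$, and in particular $C'\ne C$.
\par
We spread $c'$ out to a morphism $\Psi\colon V_0^{1/q_0}\times\P^1\to X$
with $\Psi(x,0)=\Fr(x)$,
where $V_0\subset X$ is a dense open subset and $q_0$ is a power of $p$.
Since $L$ is perfect, every element of $L(w^{q_0})$ has a $q_0$-th root in $L(w)$.
Hence there exists a morphism $\tilde c\colon\P^1_L\to X^{1/q_0}$
such that $\Fr(\tilde c(w))=c(w^{q_0})$.
The point $\tilde c(0)$ is the generic point of $X^{1/q_0}$.
Therefore the rational map
$$
\varphi(w_1,w_2):=\Psi(\tilde c(w_1),w_2)
$$
from $\A^2_L$ to $X\otimes L$ is defined along the line $w_1=0$, and satisfies
$$
\varphi(w_1,0)=c(w_1^{q_0}),\qquad \varphi(0,w_2)=c'(w_2).
$$
The closure of its image is irreducible and contains $C\cup C'$.
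Thus $\varphi$ is dominant.
By Lemma~\ref{lem:morphism}, we can assume that $\varphi$ is a morphism.
\par
We spread $\varphi$ out to a morphism $\Phi\colon V^{1/q}\times\A^2\to X$ satisfying (i).
The image of $(\pr_1,\Phi)$ contains a dense open subset of $V^{1/q}\times X$.
Replacing $V$ by the projection of this open subset, we obtain (ii).
\par
Let $X\setminus\Sigma$ be the union of all open subsets $V$
that admit a morphism $\Phi$ with (i) and (ii) for some $q$.
Then $\Sigma$ is a proper closed subset preserved by $h$.
If $\Sigma$ contained a curve, a power of $h$ would fix the class of this curve.
Hence $\Sigma$ is finite.
Since finitely many $V$ cover $X\setminus\Sigma$,
and $q$ can be increased by composing $\Phi$ with a Frobenius map in the first variable,
a single $q$ suffices.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sharp}}
Suppose that a non-constant $c$ exists.
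If the derivative of $c$ with respect to the coordinate $w$ of $\P^1$ is zero,
then $c$ factors through $w\mapsto w^p$.
Hence we can assume that this derivative is non-zero.
We spread $c$ out to a morphism $\Psi\colon V\times\P^1\to X$,
where $V$ is a smooth variety and the restriction of $\Psi$ to $V\times\{0\}$ is smooth.
Let $\omega$ be a non-zero regular $2$-form on $X$.
Every regular $2$-form on $V\times\P^1$ is a pull-back from $V$,
so the contraction of $\Psi^*\omega$ with $\partial/\partial w$ is zero.
Since $d\Psi$ is generically surjective and $\omega$ is nondegenerate,
we obtain $d\Psi(\partial/\partial w)=0$, which is a contradiction.
\qed

\section{The Artin--Tate family as an algebraic group}\label{sec:group}
In this section, $X$ is a split supersingular $K3$ surface over $k$
with an elliptic fibration $X\to\P^1$ that has a section.
Let $K=k(u)$ be the function field of the base,
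and let $E$ be the generic fiber, which is an elliptic curve over $K$.
Since a smooth rational curve on a $K3$ surface is the only effective divisor in its class,
all such curves on $X$, over any extension field, are defined over $k$.
This applies to the sections and to the components of the reducible fibers.

\subsection{The group $G$}
We use the following known results.
We write $\Br$ for $H^2(\,\cdot\,,\Gm)$,
and cohomology with coefficients in $\mu_p$ is flat cohomology.
\begin{enumerate}[(A)]
\item
Let $o\in X(k)$.
The functor that assigns to a $k$-scheme $S$ the kernel of
$o^*\colon H^2(X\times S,\mu_p)\to H^2(S,\mu_p)$
is represented by a smooth group scheme $H$ with identity component $\Ga$.
See Lemma~2.1.5, Theorem~2.1.6 and Proposition~2.2.4 of~\cite{BLtw},
and note that $\Ga$ has no non-trivial forms over a perfect field.
\item
The Brauer group of a proper curve over a separably closed field is zero.
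For a regular proper flat curve over an excellent henselian discrete valuation ring,
restriction to the closed fiber is an isomorphism of Brauer groups.
See Corollary~5.8 and Theorem~3.1 of~\cite{BrauerIII}.
\item
Let $k'\supset k$ be algebraically closed.
Then $\Br(X\otimes k')$ is identified with
the group of everywhere locally trivial classes in $H^1(k'(u),E)$.
The relatively minimal model of the torsor attached to such a class
is a supersingular $K3$ surface.
See Section~2.3 of~\cite{Zou}, and also~\cite{Artin, BLtw}.
\end{enumerate}
We choose $o$ on the zero section.
By (A), the inclusion $\Ga\subset H$ gives a class in $H^2(X\times\Ga,\mu_p)$.
Let
$$
\alpha\in\Br(X\times\Ga)
$$
be its image.
We have $p\alpha=0$,
and the pull-back of $\alpha$ by the addition of $\Ga$ is $\pr_1^*\alpha+\pr_2^*\alpha$.
\par
We restrict $\alpha$ to $E\times_K\A^1_K$.
By (B), the sheaf $R^2\pr_{2*}\Gm$ on $\A^1_K$ is zero.
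Hence the Leray spectral sequence and the decomposition $\Pic_{E/K}=E\times\Z$
give an $E$-torsor
$$
t\colon G\to\A^1_K.
$$
Since its class is killed by $p$, it is finite over $E\times_K\A^1_K$, and hence is a scheme.
By the additivity of $\alpha$, the fiber over $0$ has a $K$-point $e$,
and there exists a morphism $\mu\colon G\times_K G\to G$ that covers the addition
and is $E$-equivariant in each variable.
After a translation, we can assume that $\mu(e,e)=e$.
The differences
$$
\mu(\mu(x,x'),x'')-\mu(x,\mu(x',x'')),\qquad \mu(x,x')-\mu(x',x),\qquad \mu(e,x)-x
$$
descend to morphisms from affine spaces to $E$.
These morphisms are constant, and vanish at the origin.
Inverses exist because $\mu(x,\,\cdot\,)$ induces isomorphisms between fibers of $t$.
Thus we obtain an extension
\begin{equation}\label{eq:ext}
0\longrightarrow E\longrightarrow G\stackrel{t}{\longrightarrow}\Ga\longrightarrow 0
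\end{equation}
of smooth commutative algebraic groups over $K$.
We denote by $T$ the generic fiber of $t$, which is an $E$-torsor over $K(t)$,
and put
$$
M:=K(G).
$$
The field $M$ has transcendence degree $3$ over $k$.

\subsection{The generic twist}
\begin{proposition}\label{prop:twist}
After replacing~\eqref{eq:ext} by its pull-back under an isogeny $\Ga\to\Ga$ defined over $k$,
we have the following.
\begin{enumerate}[{\rm (a)}]
\item The curve $T$ has no point over $\overline{k(t)}(u)$.
\item The field $M$ is the function field of a $K3$ surface $Y$ over $k(t)$.
\item The surface $Y$ has an aperiodic automorphism defined over $k(t)$.
\end{enumerate}
These properties are preserved by further pull-backs of the same kind.
\end{proposition}
\begin{proof}
The last assertion is clear.
We put $F:=k(t)\pf$.
The kernel of $H(\bar F)=H^2(X\otimes\bar F,\mu_p)\to\Br(X\otimes\bar F)$
is $\Pic X/p\Pic X$, and hence consists of $k$-points of $H$.
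It does not contain $t\in\Ga(\bar F)$.
Therefore (a) follows from (C).
\par
Let $Y\to\P^1_F$ be the relatively minimal regular model of $T\otimes F(u)$.
Since $F$ is perfect, $Y\otimes\bar F$ is smooth and relatively minimal.
By (C), it is a supersingular $K3$ surface,
and its fibers over the points of $\P^1(\bar F)$ are isomorphic to those of $X\otimes\bar F$.
We show that $\Gal(\bar F/F)$ acts trivially on $S_Y$.
\par
Let $D$ be a reducible fiber of $X\to\P^1$.
It lies over a point $s\in\P^1(k)$, and its components are geometrically irreducible.
By (B) and the Hochschild--Serre spectral sequence, we have an exact sequence
$$
0\longrightarrow\Br F\longrightarrow\Br(D\otimes F)\longrightarrow
H^1(F,\Pic(D\otimes\bar F)),
$$
where the injectivity comes from the zero section.
The group $\Pic(D\otimes\bar F)$ is an extension of
a free abelian group with trivial Galois action
by the group of $\bar F$-points of $\Ga$ or of a one-dimensional torus.
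Hence the last term is killed by $2$.
Since $F$ is perfect, $\Br F$ has no $p$-torsion.
Therefore $\alpha$ vanishes on $D\otimes F$.
By (B), it vanishes on the base change of $X\otimes F$ to
the completed local ring of $\P^1_F$ at $s$.
Hence $T$ has a point over the fraction field of this ring,
and the minimal models $Y$ and $X\otimes F$ are isomorphic over this ring.
In particular, the components of the fiber of $Y$ over $s$ are geometrically irreducible.
\par
Let $f\in S_Y$ be the class of a fiber,
and let $S'\subset S_Y$ be generated by the components of the fibers.
We have just shown that the Galois action on $S'$ is trivial.
Restriction to the generic fiber embeds $f^\perp/S'$ equivariantly into
$E(\bar F(u))=E(K)$,
and $S_Y/f^\perp$ embeds equivariantly into $\Z$.
Hence the Galois group acts on $S_Y$ by unipotent transformations of finite order,
that is, trivially.
\par
By Lemma~\ref{lem:aperiodic}, the surface $Y$ has an aperiodic automorphism over $F$.
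The surface, the automorphism, the fibration and the identification of its generic fiber with $T$
are defined over $k(t^{1/p^n})$ for some $n$.
Pulling back~\eqref{eq:ext} by the $p^n$-th power map, we obtain (b) and (c).
\end{proof}

\subsection{The ruling of $G$ over the perfect closure}
\begin{proposition}\label{prop:ruling}
After a further pull-back as in Proposition~\ref{prop:twist},
there exist a subfield $A\subset M\pf$ containing $K\pf$
and an element $z\in M\pf$ with the following properties.
\begin{enumerate}[{\rm (a)}]
\item The field $A$ is isomorphic to $L$ over $k$, and $M\pf=A(z)\pf$.
\item For some $r\ge 0$, $y\in A$ and $\gamma\in K\pf$, we have
\begin{equation}\label{eq:AS}
t^{1/p^r}=y+z+\gamma z^p.
\end{equation}
\item Either $\gamma=0$ or $\gamma\notin k$.
\end{enumerate}
\end{proposition}
\begin{proof}
We work over the perfect field $K\pf$.
By Chevalley's structure theorem,
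$G$ has a unique smooth connected affine subgroup $U$
such that $E':=G/U$ is an abelian variety.
Since $G$ is neither affine nor complete, we have $\dim U=1$.
The intersection $U\cap E$ is finite, and hence $U\to\Ga$ and $E\to E'$ are isogenies.
In particular, $U$ is isomorphic to $\Ga$, and $U\cap E$ is contained in $E[p]$.
Thus $U\cap E$ has $1$ or $p$ geometric points.
\par
In the first case, $E\to E'$ is purely inseparable.
In the second case, $E[p]/(U\cap E)$ is infinitesimal,
and hence the isogeny $E'\to E$ through which the multiplication by $p$ factors
is purely inseparable.
In both cases, the field $A:=K\pf(E')\pf$ is isomorphic to $K\pf(E)\pf=L$.
The $U$-torsor $G\to E'$ is trivial over the generic point.
Choosing a trivialization and a coordinate $z$ of $U\cong\Ga$, we obtain (a).
\par
The homomorphism $t|_U$ is an additive polynomial $Q(z)$ with $1$ or $p$ distinct roots.
After rescaling $z$, we can write
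$$
Q(z)=(z+\gamma z^p)^{p^r},\qquad \gamma\in K\pf.
$$
Since $t$ is a homomorphism, the function $t-Q(z)$ on $G$ is $U$-invariant.
Hence it belongs to $A$, and (b) follows.
\par
Suppose that $\gamma\in k$.
We pull back~\eqref{eq:ext} by the isogeny $Q$, which is defined over $k$.
Then $z\mapsto(z,z)$ embeds $U$ into the new group $G\times_{\Ga}\Ga$,
and the image maps isomorphically onto $\Ga$.
Hence we have $\gamma=0$ for the new group.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:points}}\label{sec:proof}
\subsection{Proof of Theorem~\ref{thm:main}}
By Proposition~\ref{prop:reduction}, it suffices to prove the following:
\begin{proposition}\label{prop:key}
Let $X$ be a split supersingular $K3$ surface over $k$ with $\sigma\le 9$.
Then there exists an element $g\in\BBB$ with $g(R)=R$ and $g(L)\ne L$.
\end{proposition}
We say that $L$ is \emph{ruled} if $L=L_0(w)\pf$
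for a subfield $L_0\supset k$ and an element $w$ transcendental over $L_0$.
In this case, the automorphism $(w,z)\mapsto(w+1/z,\,z)$ of $N$ over $L_0$
has the required properties.
Hence we assume from now on that $L$ is not ruled.
\par
Since $\sigma\le 9$, the surface $X\otimes\bar k$ has
a genus one fibration with a section (see Section~2.1 of~\cite{Zou}).
Since $X$ is split, both are defined over $k$.
If the fibration were quasi-elliptic,
its generic fiber would be a rational curve over the perfect closure of the function field of the base,
and $L$ would be ruled.
Therefore the fibration is elliptic, and the results of Section~\ref{sec:group} apply.
We identify $M\pf$ with $N$ and $A$ with $L$ by Proposition~\ref{prop:ruling}.
An automorphism of $Y$ over $k(t)$ then gives an element of $\BBB$
that preserves $M$ and fixes $t$.
Positive powers of an aperiodic automorphism are aperiodic.
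Hence Proposition~\ref{prop:key} follows from
Proposition~\ref{prop:twist}\,(c) and the next two lemmas.
\begin{lemma}\label{lem:valuation}
Every automorphism $g$ of $Y$ over $k(t)$ has a positive power that preserves $R$.
\end{lemma}
\begin{proof}
Let $v$ be the valuation of $M$ with valuation ring $R\cap M$.
Its residue field $\kappa$ satisfies $\kappa\pf=L$.
Hence $\kappa$ has transcendence degree $2$ over $k$, and $v$ is divisorial.
By~\eqref{eq:AS}, we have $v(t)<0$.
Each of the valuations $v\circ g^n$ is therefore divisorial,
is negative on $t$, and has residue field isomorphic to $\kappa$ over $k$.
\par
By Cossart--Piltant~\cite{CP},
the field $M$ is the function field of a regular projective threefold $Z$ over $k$.
By a theorem of Abhyankar~\cite[Proposition 3]{Abhyankar},
if the center of a divisorial valuation on $Z$ has codimension at least $2$,
then its residue field is of the form $\kappa_0(w)$,
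where $\kappa_0\supset k$ and $w$ is transcendental over $\kappa_0$.
Since $L$ is not ruled, each $v\circ g^n$ is the valuation of a prime divisor of $Z$.
This divisor is one of the finitely many poles of $t$.
Hence a positive power of $g$ preserves $R\cap M$.
It also preserves $R$, because $N/M$ is purely inseparable.
\end{proof}
\begin{lemma}\label{lem:moves}
If $g$ is an aperiodic automorphism of $Y$ over $k(t)$, then $g(L)\ne L$.
\end{lemma}
\begin{proof}
Suppose that $g(L)=L$.
\par
First we consider the case $\gamma\notin k$.
We put $t':=t^{1/p^r}$.
By~\eqref{eq:AS}, the extension $L(z)/L(t')$ is separable,
whereas $N/L(z)$ is purely inseparable.
Thus $L(z)$ is the separable closure of $L(t')$ in $N$, and is preserved by $g$.
Hence $g(z)$ generates $L(z)$ over $L$, and we have
$$
y+z+\gamma z^p=t'=g(y)+g(z)+g(\gamma)\,g(z)^p.
$$
It follows that $z=\infty$ is the only pole of $g(z)$,
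so that $g(z)=az+b$ with $a,b\in L$.
Comparing the coefficients of $z$ and of $z^p$, we obtain $a=1$ and $g(\gamma)=\gamma$.
Some power $\gamma^{p^n}$ belongs to $k(u)\setminus k$.
It is a non-constant rational function on $Y$ fixed by $g$.
The class of its polar divisor is then a non-zero vector of $S_Y$ fixed by $g$,
which is a contradiction.
\par
Next we consider the case $\gamma=0$.
We put $B:=L\cap M$.
Then we have $K\subset B$, $g(B)=B$ and $B\pf=L$.
By~\eqref{eq:AS}, we have $N=L(t)\pf$, and hence $M/B(t)$ is purely inseparable.
Let $\Lambda$ be the subspace of the two-dimensional $M$-vector space $\Omega_{M/k(t)}$
spanned by the differentials of the elements of $B$.
It is preserved by $g$.
It contains $du$, which is non-zero because $T$ is smooth over $k(t,u)$.
\par
Suppose that $\dim\Lambda=1$.
Then $\Lambda$ is the generic stalk of a saturated invertible subsheaf of $\Omega^1_{Y/k(t)}$
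preserved by $g$.
Since $g$ is aperiodic, this invertible sheaf is trivial.
Hence $Y$ has a non-zero regular $1$-form.
By the theorem of Rudakov--Shafarevich~\cite{RS76}, a $K3$ surface has no such form.
\par
Suppose that $\dim\Lambda=2$.
Then $\Omega_{M/B(t)}=0$, so that $M/B(t)$ is separable.
Hence $M=B(t)$.
Let $T_0$ be the regular projective curve over $K$ with function field $B$.
Then $T\cong T_0\otimes K(t)$.
The smooth $K$-variety $G$ has a $K$-point and a rational map to $T_0$.
By the Lang--Nishimura lemma, $T_0$ has a $K$-point.
This contradicts Proposition~\ref{prop:twist}\,(a).
\end{proof}
Thus Proposition~\ref{prop:key} and Theorem~\ref{thm:main} are proved.
\qed

\subsection{Proof of Theorem~\ref{thm:points}}
We choose $V$ and $\Phi$ as in Theorem~\ref{thm:main} such that $P\in V(k')$.
Since $k'$ is perfect, we have $P=\Fr(x)$ for some $x\in V^{1/q}(k')$.
Then $\Phi(x,\,\cdot\,)$ is the morphism required in (1).
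\par
Suppose that $k$ is algebraically closed.
For (2), it remains to treat a point $P\in X(k)$.
By (1), there exists a dominant rational map $\P^2\dashrightarrow X$.
Resolving its indeterminacy, we obtain a surjective morphism $Z\to X$,
where $Z$ is obtained from $\P^2$ by successive blow-ups of points.
The blow-up of $\A^2$ at a point is covered by two copies of $\A^2$,
and hence $Z$ is covered by open subsets isomorphic to $\A^2$.
We restrict $Z\to X$ to one of them that meets the fiber over $P$.
\par
For (3), let $C\cong\P^1_k$ be a section of a genus one fibration on $X$.
Since $\Sigma$ is finite, we can choose $V$ that meets $C$.
The restriction of $\Phi$ to the $k$-rational variety $(C\cap V)^{1/q}\times\A^2$ is dominant.
\qed
\begin{remark}\label{rem:ten}
The hypothesis on $g$ in Proposition~\ref{prop:reduction} depends only on the field $L$.
Suppose that $k$ is algebraically closed, that $\sigma=10$,
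and that $X$ has an elliptic fibration with a purely inseparable multisection.
Then $L$ is also the perfect closure of the function field of the Jacobian surface,
which is a supersingular $K3$ surface with $\sigma\le 9$.
Hence Theorem~\ref{thm:main} holds for $X$.
The general surface with $\sigma=10$ has no such fibration~\cite{BLpoints}.
It occurs in our construction only as a twist, and never as the base of the ruling.
\end{remark}

\section{Birational transformations of $X\times\P^1$}\label{sec:transitive}
In this section, $k$ is algebraically closed and $X$ is supersingular with $\sigma\le 9$.
We adapt the technique of replicas of additive group actions
from~\cite{AFKKZ} and~\cite{BKK}.

\subsection{Rulings and words}
A \emph{ruling} is a pair $(A,\zeta)=(\beta(L),\beta(z))$ with $\beta\in\BBB$.
We have $N=A(\zeta)\pf$.
\begin{lemma}\label{lem:intersection}
The intersection $I$ of the fields $A$ over all rulings is equal to $k$.
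\end{lemma}
\begin{proof}
Each $A$ is algebraically closed in $N$ and has transcendence degree $2$ over $k$.
By Proposition~\ref{prop:key}, these fields are not all equal.
Hence $I$ has transcendence degree at most $1$.
Suppose that this degree is $1$.
An aperiodic automorphism $h$ of $X$ gives an element of $\BBB$,
and hence preserves $I\cap k(X)$.
This field defines a dominant rational map from $X$ to a curve, whose fibers are permuted by $h$.
Then $h$ fixes the class of the closure of a general fiber, which is a contradiction.
\end{proof}
For a ruling $(A,\zeta)$ and elements $a_1,\dots,a_n\in A$, the substitution
\begin{equation}\label{eq:replica}
\zeta\mapsto\zeta+\lambda_1a_1+\dots+\lambda_na_n
\end{equation}
over $A$ is a family of elements of $\BBB$ parametrized by $\lambda\in\A^n$,
which is the identity at $\lambda=0$.
A \emph{word} is a composite of finitely many such families with independent parameters.
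A word is \emph{simple} if each of its factors is of the form $\zeta\mapsto\zeta+\lambda$.
Let $\xi\in W(N)$ be the generic point.
For a word $w$ with parameters $\lambda$,
we denote by $w(\lambda,\xi)\in W(N(\lambda)\pf)$ the image of $\xi$.
\begin{lemma}\label{lem:word}
There exists a simple word $w$ such that $w(\lambda,\xi)$ is a generic point of $W$ over $N$.
\end{lemma}
\begin{proof}
For a simple word $w$, let $Z_w\subset W\otimes N$ be the closure of $w(\lambda,\xi)$.
It is geometrically integral.
Specializing parameters to $0$, we see that $\xi\in Z_w$
and that $Z_w\cup Z_{w'}\subset Z_{w\circ w'}$.
We choose $w$ such that $Z:=Z_w$ has maximal dimension.
Then $Z$ contains $Z_{w'}$ for every simple word $w'$.
\par
Let $(A,\zeta)$ be a ruling, and let $w'$ be the word $\zeta\mapsto\zeta+\lambda'$.
Let $j_0,j_1\colon N\to N(\lambda')\pf$ be the inclusion and this substitution, respectively.
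The base change of $Z$ by $j_1$ is the closure of $w(\lambda,w'(\lambda',\xi))$ over $N(\lambda')\pf$.
It is contained in the base change of $Z$ by $j_0$, because $Z_{w\circ w'}\subset Z$.
Comparing the dimensions, we see that the two base changes are equal.
We fix a projective embedding of $W$ over $k$,
and write each graded piece of the ideal of $Z$ in reduced row echelon form.
Every entry $a\in N$ satisfies $j_0(a)=j_1(a)$, and hence belongs to $A$.
By Lemma~\ref{lem:intersection}, the variety $Z$ is defined over $k$.
Since it contains $\xi$, it is equal to $W\otimes N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:transitive}}
Let $w$ be the word given in Lemma~\ref{lem:word}.
We form a word $\tilde w$ by replacing each factor $\zeta\mapsto\zeta+\lambda$ of $w$
with a family~\eqref{eq:replica} for the same ruling,
where $n=m$ and $a_1,\dots,a_m$ are linearly independent over $k$.
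We apply the factors of $\tilde w$ successively to a generic point $(\xi_1,\dots,\xi_m)$ of $W^m$.
At each step, the current point $(x_1,\dots,x_m)$ is a generic point of $W^m$ over $k$,
and hence the matrix $(a_j(x_i))$ is invertible.
Therefore the shifts $\sum_j\lambda_ja_j(x_i)$ of $\zeta(x_i)$, for $i=1,\dots,m$,
are algebraically independent over the field generated by
the coordinates of $\xi_1,\dots,\xi_m$ and the earlier parameters.
Thus $\tilde w$ moves each $\xi_i$ by the word $w$ with its own independent set of parameters.
By Lemma~\ref{lem:word}, the map
$$
(\lambda,x_1,\dots,x_m)\mapsto
\bigl((x_1,\dots,x_m),\;(\tilde w(\lambda,x_1),\dots,\tilde w(\lambda,x_m))\bigr)
$$
to $W^m\times W^m$ is dominant.
\par
We restrict this map to the dense open subset on which
$(\lambda,x)\mapsto(\lambda,\tilde w(\lambda,x))$
is a local isomorphism of perfections at every $(\lambda,x_i)$.
The image contains a dense open subset $O'$ of $W^m\times W^m$.
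Let $O$ be the image of $O'$ under the first projection.
For $x,y\in O(k)$, there exists a point $x'\in W^m(k)$
such that $(x,x')$ and $(y,x')$ belong to $O'$, because $W^m$ is irreducible.
Specializing the parameters of $\tilde w$ to elements of $k$,
we obtain two elements of $\BBB$ that map $x$ to $x'$ and $y$ to $x'$, respectively,
and are local isomorphisms at these points.
The first, followed by the inverse of the second, maps $x$ to $y$.
\qed

\end{document}
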